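\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=440pt,top=27mm,bottom=27mm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\inter}{int}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{A signed Karpelevi\v{c} theorem via symmetric polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, in every order, the eigenvalue region of real matrices whose
absolute row sums are at most one. This settles the eigenvalue problem for
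superstable matrices left open by Polyak and Shcherbakov. The boundary consists
of explicit algebraic arcs indexed by Farey intervals. The proof studies a
centrally symmetric invariant polygon with as few vertices as possible, and it
applies to rotational symmetry of any order. As consequences, we find the least
number of linear forms in a polyhedral Lyapunov norm for a planar system, and
the eigenvalue region of stochastic matrices that commute with a given abelian
permutation group. The latter includes centrosymmetric stochastic matrices of
every order.
\end{abstract}

\section{The signed boundary theorem}
Let $\Sigma_n$ consist of all eigenvalues of real $n\times n$ matrices
$M=(m_{ij})$ with $\|M\|_\infty=\max_i\sum_j|m_{ij}|\le1$. Write $F_n$ for the
set of all rational numbers whose reduced denominator is at most $n$. Clearly
$\Sigma_1=[-1,1]$. Our main result covers the remaining orders.

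\begin{theorem}[Signed boundary theorem]\label{thm:signed}
For $n\ge2$,
\[
 \Sigma_n=\{\rho e^{i\theta}:\theta\in\R,\ 0\le\rho\le K_n(\theta)\},
\]
where $K_n$ is the following continuous function. If $\theta/\pi\in F_n$, then
$K_n(\theta)=1$.

Otherwise let $p/q$ and $r/s$ be the two neighbours of $\theta/\pi$ in $F_n$,
in lowest terms and named so that $q<s$. Either may be the left neighbour. Put
\[
 m=\lfloor n/q\rfloor,\qquad A=|q\theta-p\pi|,\qquad
 B=\frac{|s\theta-r\pi|}{m}.
\]
Then $K_n(\theta)$ is the unique solution $\rho\in(0,1)$ of
\begin{equation}\label{eq:radial}
 \rho^{s/m}\sin A+\rho^q\sin B=\sin(A+B).
\end{equation}
For some $\beta\in(0,1)$, the boundary point $\lambda=K_n(\theta)e^{i\theta}$
satisfies
\[
 \lambda^s\bigl(\lambda^q-(-1)^p\beta\bigr)^m=(-1)^r(1-\beta)^m\lambda^{mq}.
\]
\end{theorem}

The signs can be replaced by roots of unity of any order. For an integer
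$d\ge2$, put $\eta=2\pi/d$ and $w=e^{i\eta}$. Let $\Theta_{n,d}$ consist of all
eigenvalues of the $n\times n$ matrices
\begin{equation}\label{eq:class}
 M=\sum_{l=0}^{d-1}w^lM_l,\qquad M_l\ge0,\qquad
 \sum_{l=0}^{d-1}M_l\ \text{ has row sums at most one}.
\end{equation}
Splitting a real matrix into its positive and negative parts gives
$\Theta_{n,2}=\Sigma_n$.

\begin{theorem}\label{thm:general}
Let $n,d\ge2$. Theorem~\ref{thm:signed} remains true when $\Sigma_n$ is
replaced by $\Theta_{n,d}$, the number $\pi$ by $\eta$, and the signs
$(-1)^p,(-1)^r$ by $w^p,w^r$.
\end{theorem}

\subsection*{The intermediate product}
Suppose $\theta/\eta\notin F_n$, and let $\rho$ be the largest modulus in
$\Theta_{n,d}$ at argument $\theta$. The geometric part of the proof, which
ends with Theorem~\ref{thm:product}, produces numbers $0\le\beta_j<1$ such that
\begin{equation}\label{eq:product}
 g_j=\frac{\rho^qe^{iA}-\beta_j}{1-\beta_j},\qquad
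 \prod_{j=1}^m|g_j|=\rho^{mq-s},\qquad
 \sum_{j=1}^m\Arg g_j=m(A+B).
\end{equation}
The last equation holds in $\R$, and not only modulo $2\pi$. Since the $g_j$
are collinear, Jensen's inequality turns \eqref{eq:product} into the upper
bound on $\rho$.

\subsection*{Relation to earlier work}
The eigenvalue region $\Theta_n$ of stochastic matrices of order $n$ was found
by Karpelevi\v{c} \cite{Karp}, using the invariant polygons of Dmitriev and
Dynkin \cite{DD}. Ito gave the polynomial form of the answer \cite{Ito},
Johnson and Paparella gave realizing matrices \cite{JP}, and Kirkland, Laffey,
and \v{S}migoc gave the trigonometric form \cite{KLS}. In our notation, for
$n\ge4$ the radius of $\Theta_n$ at argument $\theta$ is obtained from the
recipe for $K_n(\theta)$ by replacing $\pi$ with $2\pi$
\cite[Theorem~1.1]{VG}.

The signed problem arises in control. Polyak and Shcherbakov \cite{PS} call a
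real matrix \emph{superstable} when $\|M\|_\infty<1$. They record that the
eigenvalues fill an open square for $n=2$, observe that the interiors of the
regular $2k$-gons with $k\le n$ are always filled, and leave the region for
$n>2$ open. We know of no later determination. The continuous-time analogue is
a sector, found by Bobyleva and Pyatnitskii \cite{BP}. A closely related
question asks how many rows a matrix $F$ must have for $\|Fx\|_\infty$ to be a
Lyapunov function of a given linear system. See \cite{Bitsoris,KAS} for such
functions and \cite{Polanski,CM} for constructions from regular polygons.

Neither of the available bounds is exact. Regular polygons miss part of
$\Sigma_3$. Karpelevi\v{c}'s theorem gives
$\Sigma_n\subseteq\Theta_{2n}\cap(-\Theta_{2n})$, but this inclusion is strict
for $n=4$. Both examples appear in Section~\ref{sec:small}.

Our method comes from the recent proof of Karpelevi\v{c}'s theorem by Verbeken
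and Ginis \cite{VG}. From that paper we take the use of a Perron vector to
force boundary contact, the choice of a polygon by minimizing first its
contacts and then its area, and the product with unequal coefficients and a
real total argument. The Jensen step is also theirs \cite{VGcycle,VG}. Vertex
replacement, return paths, and the deformation of a chain of vertices go back
to Karpelevi\v{c}. The chain moved in Theorem~\ref{thm:noskip}, and the
recurrence for reciprocal displacements, follow \cite[\S3]{VG}.

The conclusions of \cite{VG} cannot be applied to our polygons, which are
extremal only among symmetric competitors. We therefore prove every step, and
three of them in a different way. A count of marked sides replaces the polar
polygon and the interlacing argument. Symmetry limits the turning of the moving
chain, so no projective chart is needed. Finally,
Theorem~\ref{thm:saturation} bounds the time an orbit must spend on the
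boundary. This identifies the Farey interval of order $n$ directly and replaces
the analytic comparison between different orders.

\subsection*{Proof strategy and consequences}
Besides elementary linear algebra and convexity, we use one standard fact
\cite[Chapter~III]{HW}: reduced fractions $p/q$ and $r/s$ in $F_n$ are
consecutive exactly when
\begin{equation}\label{eq:farey}
 |qr-ps|=1,\qquad q+s>n.
\end{equation}

Section~2 chooses a symmetric invariant polygon whose contacts lie on
consecutive sides. Section~3 extends these sides to a convex spiral and shows
that the return map advances by one side, in one of the two orientations.
Section~4 multiplies the contact relations to obtain \eqref{eq:product}.
Section~5 derives the bound and attains it. Sections~6 and~7 apply the result
to polyhedral norms and to stochastic matrices with symmetries.

\section{Saturation and marked sides}
Fix $n,d\ge2$. The class \eqref{eq:class} is compact, consists of
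$\ell^\infty$-contractions, and is closed under conjugation and under
multiplication by numbers in $[0,1]$. Hence $\Theta_{n,d}$ is a compact subset
of the closed unit disk, symmetric about the real axis and star-shaped about
zero. Adding zero rows and columns gives $\Theta_{k,d}\subseteq\Theta_{n,d}$
for $k\le n$.

The set \emph{generated} by $x_1,\ldots,x_k\in\C$ is
\[
 \langle x_1,\ldots,x_k\rangle=\conv\{w^lx_j:0\le l<d,\ 1\le j\le k\}.
\]
It contains zero. Reading $Mx=\lambda x$ row by row gives the symmetric form of
the Dmitriev--Dynkin criterion:
\begin{equation}\label{eq:criterion}
 \lambda\in\Theta_{n,d}\quad\Longleftrightarrow\quad
 \lambda P\subseteq P\ \text{ for some }P=\langle x_1,\ldots,x_n\rangle\ne\{0\}.
\end{equation}
For example, the convex hull of the $dn$th roots of unity is invariant under
each of its own points, so it lies in $\Theta_{n,d}$.

Until the end of Section~4, fix $\theta$ with $\theta/\eta\notin F_n$, and let
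$\zeta=\rho e^{i\theta}$ have the largest modulus in $\Theta_{n,d}$ on this
ray. The preceding example gives $\rho>0$. \emph{Images} and \emph{invariance}
refer to multiplication by $\zeta$.

A nonzero invariant set $P=\langle x_1,\ldots,x_k\rangle$ has interior points.
This is clear for $d\ge3$, and for $d=2$ it holds because $\zeta$ is not real.
By symmetry, $0\in\inter P$. The vertices of $P$ split into \emph{classes} of
$d$ points under multiplication by $w$, and so do its sides. The \emph{size} of
$P$ is the number of vertex classes.

We have $\rho<1$. Indeed, if $\rho=1$, take an invariant $P$ of size at most
$n$. Comparing areas gives $\zeta P=P$, so $\zeta$ permutes the vertex classes.
Then $\zeta^k$ is a power of $w$ for some $1\le k\le n$, contrary to
$\theta/\eta\notin F_n$.

Let $N\le n$ be the least size of an invariant polygon, and call the invariant
polygons of size $N$ \emph{minimal}. We will often use the following
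consequence. If $N$ points generate a nonzero invariant set, then this set is a
minimal polygon and the points represent its $N$ vertex classes.

\subsection{Rescaling keeps orbits on the boundary}
\begin{lemma}\label{lem:rescale}
Let $M=\sum_lw^lM_l$, where the $M_l$ are nonnegative matrices of order at most
$n$. If $\tau$ exceeds the spectral radius of $S=\sum_lM_l$, then every
eigenvalue of $M$ lies in $\tau\Theta_{n,d}$.
\end{lemma}
\begin{proof}
The vector $y=\sum_{j\ge0}\tau^{-j}S^j\mathbf1$ is positive and satisfies
$Sy\le\tau y$. With $D=\operatorname{diag}(y)$, the matrix $\tau^{-1}D^{-1}MD$
has the form \eqref{eq:class}.
\end{proof}

\begin{theorem}\label{thm:saturation}
Let $v$ be a vertex of a minimal polygon $P$, and let $t\ge0$ be an integer. If
$\zeta^{t+1}v\in\inter P$, then $N+t>n$. In particular, every vertex image lies
on $\partial P$.
\end{theorem}
\begin{proof}
Choose representatives $x_1=v,x_2,\ldots,x_N$ of the vertex classes. Writing
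each $\zeta x_i$ as a convex combination of vertices gives $Mx=\zeta x$, where
$M=\sum_lw^lM_l$ and $S=\sum_lM_l$ is stochastic. In the directed graph of $S$,
every index leads to $1$. Otherwise the points $x_i$ whose indices do not lead
to $1$ would generate a smaller invariant polygon.

Suppose $N+t\le n$, and append the coordinates $x_{N+j}=\zeta^jv$ for
$1\le j\le t$. Discard row $1$ and insert the path $1\to N+1\to\cdots\to N+t$
with weights one. Its last index, which is $1$ if $t=0$, still needs a row
expressing $\zeta^{t+1}v$. This point is interior, so it is a nonnegative
combination of vertices with total weight less than one. Use these weights.

The new matrix has order $N+t$ and eigenvalue $\zeta$. Its weight matrix $S'$
has row sums at most one, and every index leads to a row with sum less than
one. Some power of $S'$ therefore has all row sums less than one, so $S'$ has
spectral radius less than one. Lemma~\ref{lem:rescale} gives
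$\zeta/\tau\in\Theta_{n,d}$ for some $\tau<1$, contradicting the choice of
$\zeta$.
\end{proof}

\subsection{Counting bases and contacts}
Let $P$ be minimal. A \emph{base} is a vertex that is not the image of a
vertex. A \emph{contact} is a vertex image that is not a vertex. By
Theorem~\ref{thm:saturation}, each contact lies strictly inside a side, and we
call that side \emph{marked}. Multiplication by $\zeta$ is injective on
classes, so there are equally many classes of bases and of contacts. Denote
this number by $\varphi(P)$. A vertex of largest modulus is a base, so
$\varphi(P)\ge1$. Let $\varphi$ be the least value of $\varphi(P)$ over all
minimal polygons.

Among minimal polygons with $\varphi(P)=\varphi$ and $\max_{x\in P}|x|=1$,
choose one of least area. To see that it exists, take a minimizing sequence.
Pass to a subsequence in which the $N$ representatives converge and satisfy the
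same $N-\varphi$ relations $\zeta x_i=w^lx_j$. The limits generate an invariant
set with largest modulus one, so they represent the vertex classes of a minimal
polygon. The relations persist in the limit, and area is continuous.

\begin{proposition}\label{prop:normal}
After possibly replacing $(P,\theta)$ by $(\overline P,-\theta)$, the vertices
of the chosen polygon can be numbered counterclockwise as $v_i$, $i\in\Z$, with
$v_{i+N}=wv_i$ and the following property. Put $I=\{1,\ldots,\varphi\}+N\Z$.
Each half-open side $(v_{i-1},v_i]$ contains exactly one vertex image $c_i$,
and $c_i=v_i$ precisely when $i\notin I$.
\end{proposition}
\begin{proof}
Fix a vertex $v_*$ of modulus one, and let $v$ be any base. At least one side
at $v$ is marked. Otherwise the vertices outside the class of $v$ would
generate a set $Q$ containing every vertex image. Then
$\zeta Q\subseteq\zeta P\subseteq Q$, contrary to the minimality of $N$.

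Suppose exactly one side at $v$ is marked. Then $N\ge2$, since for $N=1$ all
sides belong to one class. Let $y$ be the contact on the marked side nearest to
$v$. Replacing the generator $v$ by $y$ gives a polygon $Q$ that still contains
every vertex image. Thus $\zeta P\subseteq Q\subsetneq P$, and $Q$ is minimal.

We claim that $\varphi(Q)\le\varphi$. Count the vertex classes whose images are
vertices. Because $v$ is a base, only the class of $v$ can drop out of this
count. Write $y=\zeta u$, where $u$ is a vertex of $P$. If $u$ is in the class
of $v$, that class was not counted for $P$. If not, the class of $u$ is counted
for $Q$ and was not counted for $P$. This proves the claim. Since $Q$ has
smaller area, it cannot contain $v_*$, and so $v$ is in the class of $v_*$.
Consequently, every base outside that class lies between two marked sides.

Now work with classes, which form a cycle of $N$ vertices and $N$ sides. Let
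$\varphi'\le\varphi$ be the number of marked sides. If $\varphi'=N$, then
$\varphi=N$, every vertex is a base, and every side has one contact, as
required. Otherwise the marked sides form $R\ge1$ runs, and exactly
$\varphi'-R$ vertices lie between two marked sides. Therefore
\[
 \varphi-1\le\varphi'-R\le\varphi-1.
\]
It follows that there is one run, that it has $\varphi$ sides with one contact
each, and that its inner vertices are exactly the bases other than $v_*$. The
vertex $v_*$ meets a marked side, so it is an end of the run. Reflect if
necessary to make it the counterclockwise end, and call it $v_\varphi$.
\end{proof}

The reflection is harmless, because $\bar\zeta$ is also extremal and the
numbers $q,s,m,A,B$ do not change when $\theta$ changes sign. We keep the
notation $P,\zeta,\theta$ and write $E_i=[v_{i-1},v_i]$.

Choose real arguments $\Phi_i$ of $v_i$ with $0<\Phi_i-\Phi_{i-1}<\pi$ and
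$\Phi_{i+N}=\Phi_i+\eta$. By Proposition~\ref{prop:normal}, each interval
$(\Phi_{j-1},\Phi_j]$ contains exactly one term of the increasing sequence
$(\Phi_i+\theta)$. Hence there is an integer $\kappa$ such that
\begin{equation}\label{eq:shift}
 \zeta v_i=c_{i+\kappa},\qquad
 \Phi_{i+\kappa-1}<\Phi_i+\theta\le\Phi_{i+\kappa}\qquad(i\in\Z).
\end{equation}

\section{First returns}
\subsection{Towers and their closing relation}
Suppose $t\ge1$ and none of $i+\kappa,\ldots,i+(t-1)\kappa$ lies in $I$. For
$l\in\Z$ and $j=i+t\kappa-lN$, iterating \eqref{eq:shift} gives
\begin{equation}\label{eq:path}
 \zeta^tw^{-l}v_i=c_j,\qquad \Phi_{j-1}<\Phi_i+t\theta-l\eta\le\Phi_j,
\end{equation}
with equality on the right exactly when $j\notin I$. Since $\rho<1$, every
cycle of $i\mapsto i+\kappa$ modulo $N$ meets $I$.

For $1\le j\le\varphi$, let $H_j$ be the least $t\ge1$ with $j+t\kappa\in I$.
The residues $j+t\kappa$ with $0\le t<H_j$ form the \emph{tower} over $j$. The
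towers partition $\Z/N\Z$. Write
\[
 j+H_j\kappa-l_jN=\sigma(j)\in\{1,\ldots,\varphi\},\qquad
 \mu_j=\zeta^{H_j}w^{-l_j}.
\]
Then $\sigma$ is a permutation and $\mu_jv_j=c_{\sigma(j)}$.

Any choice of points $v_1',\ldots,v_\varphi'$ extends uniquely to all indices
by the rules $v'_{j+t\kappa}=\zeta^tv_j'$ for $0\le t<H_j$ and
$v'_{i+N}=wv_i'$.

\begin{lemma}\label{lem:rigid}
Let $v_1',\ldots,v_\varphi'$ be sufficiently close to $v_1,\ldots,v_\varphi$.
Suppose each $\mu_jv_j'$ lies on or to the left of the line directed from
$v'_{\sigma(j)-1}$ to $v'_{\sigma(j)}$. Then each of these points lies on its
line.
\end{lemma}
\begin{proof}
The points $v_i'$ are the vertices of a convex polygon $P'$, in the same order
as before. The point $c_{\sigma(j)}$ lies strictly inside a side of $P$. By
continuity, $\mu_jv_j'$ strictly satisfies the inequalities of all sides of
$P'$ other than the corresponding one, and by hypothesis it satisfies that
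inequality too. The images of the vertices below the tops of the towers are
vertices. Thus $P'$ is invariant and minimal. By Theorem~\ref{thm:saturation},
no $\mu_jv_j'$ is interior.
\end{proof}

\begin{lemma}\label{lem:closing}
The tower over $\varphi$ contains the residue $0$.
\end{lemma}
\begin{proof}
Suppose not. Then $v_0,\ldots,v_{\varphi-1}$ all belong to other towers. Let
$\ell$ and $\ell'$ be the lines containing $E_\varphi$ and
$E_{\sigma(\varphi)}$. Slide $v_\varphi$ slightly along $\ell$, in either
direction, and keep the other bases fixed. The lines of $E_1,\ldots,E_\varphi$
do not move, and neither do the points $\mu_jv_j$ with $j<\varphi$. By
Lemma~\ref{lem:rigid}, the line $\mu_\varphi\ell$ cannot cross $\ell'$ at
$c_{\sigma(\varphi)}$. Hence $\mu_\varphi\ell=\ell'$. As $|\mu_\varphi|<1$,
this line is closer to zero than $\ell$, so $\sigma(\varphi)<\varphi$.

Let $Q$ be generated by the vertices in the towers over $1,\ldots,\varphi-1$,
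together with the points $\zeta^tc_\varphi$ for $0\le t<H_\varphi$. These are
$N$ generators. The set $Q$ contains $E_1,\ldots,E_{\varphi-1}$ and
$c_\varphi$, and hence every $\mu_jv_j$ with $j<\varphi$. It also contains
$\mu_\varphi c_\varphi$, which lies in $P\cap\ell'=E_{\sigma(\varphi)}$. Thus
$Q$ is invariant, and the generators represent its vertex classes.

Only the first generator of a tower can be a base of $Q$. The generator
$c_\varphi$ is not a base, because it is the return point of the unchanged
tower over $\sigma^{-1}(\varphi)<\varphi$. So $\varphi(Q)<\varphi$, a
contradiction.
\end{proof}

Let $h$, with $0\le h<H_\varphi$, be the level at which the residue $0$ occurs.
Put $k=H_\varphi-h\ge1$ and $\Delta=\sigma(\varphi)$. There are integers $b,l$
with
\begin{equation}\label{eq:data}
 h\kappa-bN=-\varphi,\qquad k\kappa-lN=\Delta,\qquad 1\le\Delta\le\varphi.
\end{equation}
Note that $k$ is the least $t\ge1$ with $t\kappa\in I$.

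\begin{lemma}\label{lem:returns}
For $1\le j\le\varphi$,
\[
 (H_j,\sigma(j))=
 \begin{cases}
 (k,\ j+\Delta),&j\le\varphi-\Delta,\\
 (k+h,\ j+\Delta-\varphi),&j>\varphi-\Delta.
 \end{cases}
\]
Moreover, $N=k\varphi+h\Delta$ and $kb-lh=1$.
\end{lemma}
\begin{proof}
Put $t=H_j$ and $D=\sigma(j)-j$, so that $t\kappa\equiv D\pmod N$. If $D\ge1$,
then $t\kappa\in I$ and $t\ge k$. If $D\le0$, then $\varphi+t\kappa\in I$ and
$t\ge H_\varphi=k+h$. In both cases $t\ge k$. By \eqref{eq:data}, this proves
the formula for $j\le\varphi-\Delta$.

For $j>\varphi-\Delta$, equation \eqref{eq:data} gives the stated return at
time $k+h$. If $t<k+h$, then $1\le D\le\varphi-j<\Delta$ and $0\le t-k<h$.
Level $t-k$ of the tower over $\varphi$ would be the residue of
$\varphi+D-\Delta\in\{1,\ldots,\varphi-1\}$. This residue belongs to another
tower, so $t=k+h$.

Adding the heights gives $N=k\varphi+h\Delta$. By \eqref{eq:data}, the
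right-hand side equals $N(kb-lh)$.
\end{proof}

\subsection{A convex spiral with no skipped side}
The return relations take a uniform shape when the marked sides are continued
periodically. Write $[a,a']=\operatorname{Im}(\bar aa')$ for the determinant of
two vectors in $\C$. In the rest of this section, square brackets always denote
this determinant.

\begin{definition}\label{def:spiral}
A \emph{rigid spiral} of period $\varphi$ and step $\Delta$ consists of nonzero
complex numbers $u_j$ ($j\in\Z$), $W$, and $Z$, with real arguments $\Psi_j$,
$\omega$, and $\gamma$, satisfying the following conditions for all $j$. Put
$e_j=u_j-u_{j-1}$.
\begin{enumerate}
\item[(S1)] $u_{j+\varphi}=Wu_j$, $\Psi_{j+\varphi}=\Psi_j+\omega$,
$0<\Psi_j-\Psi_{j-1}<\pi$, and $\omega\le\pi$.
\item[(S2)] $[e_j,e_{j+1}]>0$.
\item[(S3)] $Zu_{j-\Delta}=\beta_ju_{j-1}+\alpha_ju_j$ with
$\alpha_j,\beta_j>0$ and $\alpha_j+\beta_j=1$. Also
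$\Psi_{j-1}<\Psi_{j-\Delta}+\gamma<\Psi_j$.
\item[(S4)] Let $u'_{j+\varphi}=Wu'_j$, with $u_1',\ldots,u_\varphi'$
sufficiently close to $u_1,\ldots,u_\varphi$. If every $Zu'_{j-\Delta}$ lies on
or to the left of the line directed from $u'_{j-1}$ to $u'_j$, then each lies
on its line.
\end{enumerate}
\end{definition}

A rigid spiral can be \emph{reversed}, by the substitution
\begin{equation}\label{eq:reverse}
 (u_j,\Psi_j,W,Z,\omega,\gamma,\Delta)\longmapsto
 \bigl(\overline{u_{-j}},\,-\Psi_{-j},\,1/\overline W,\,
 \overline Z/\overline W,\,\omega,\,\omega-\gamma,\,\varphi+1-\Delta\bigr).
\end{equation}
Conditions (S1) and (S3) follow by direct substitution. Conjugation and
reversal of the order each exchange left and right, so (S2) and (S4) are
preserved as well.

\begin{lemma}\label{lem:spiral}
Put $W=\zeta^{-h}w^b$, $Z=\zeta^kw^{-l}$, $\omega=b\eta-h\theta$, and
$\gamma=k\theta-l\eta$. The points $u_j=v_j$ and arguments $\Psi_j=\Phi_j$,
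$0\le j\le\varphi$, extend to a rigid spiral of period $\varphi$ and step
$\Delta$.
\end{lemma}
\begin{proof}
By \eqref{eq:path} and \eqref{eq:data}, we have $v_\varphi=Wv_0$ and
$\Phi_\varphi=\Phi_0+\omega$. If $h=0$, then $\varphi=N$ and $b=1$, and these
identities express the symmetry of $P$. The periodic extension is therefore
consistent, and $\omega\le\eta\le\pi$. This proves (S1).

For $1\le j<\varphi$, condition (S2) follows from the convexity of $P$. It
remains to check $j=0$. The point $u_{-1}=\zeta^hw^{-b}v_{\varphi-1}$ lies in
$P$. It has an argument in $(\Phi_0-\pi,\Phi_0)$, so it is not on $E_1$. Hence
it lies strictly to the left of the line from $v_0$ to $v_1$, which gives
$[e_0,e_1]>0$.

Lemma~\ref{lem:returns} gives $\mu_j=Z$ for $j\le\varphi-\Delta$ and
$\mu_j=ZW^{-1}$ otherwise. Multiplying by $W$ in the second case, we obtain
(S3) from \eqref{eq:path} and (S4) from Lemma~\ref{lem:rigid}. For (S4), note
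that the extension along towers gives $v_0'=W^{-1}v_\varphi'$.
\end{proof}

\begin{theorem}\label{thm:noskip}
In a rigid spiral with $1\le\Delta\le\varphi$, either $\Delta=1$ or
$\Delta=\varphi$.
\end{theorem}
\begin{proof}
Suppose $1<\Delta<\varphi$, so that $\varphi\ge3$. After reversing if
necessary, assume $2\Delta\le\varphi+1$. We construct a motion that violates
(S4).

\emph{Directions.} Choose the argument $\tau_j$ of $e_j$ in
$(\Psi_j,\Psi_{j-1}+\pi)$. Both $\tau_j$ and $\tau_{j+1}$ lie in
$(\Psi_j,\Psi_j+\pi)$, so (S2) gives $\tau_j<\tau_{j+1}$. Since
$\tau_{j+\varphi}=\tau_j+\omega$ and $\varphi\ge3$,
\begin{equation}\label{eq:turn}
 0<\tau_{j+1}-\tau_{j-1}<\omega\le\pi.
\end{equation}
Put $C_j=Zu_{j-\Delta}=u_{j-1}+\alpha_je_j=u_j-\beta_je_j$. Taking differences
gives
\begin{equation}\label{eq:chord}
 Ze_j=\beta_{j+\Delta-1}e_{j+\Delta-1}+\alpha_{j+\Delta}e_{j+\Delta}.
\end{equation}
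Define $T_1=e_1$, and $T_j=Z^{-1}e_{j+\Delta}$ for $2\le j\le\Delta$. For these
$j$, equation \eqref{eq:chord} and (S2) give $[e_j,T_j]>0$ and
$[T_j,e_{j+1}]>0$. Thus $T_j$ is a positive combination of $e_j$ and $e_{j+1}$.
By \eqref{eq:turn}, any two of the four vectors
\begin{equation}\label{eq:four}
 T_{j-1},\quad e_j,\quad T_j,\quad e_{j+1}\qquad(2\le j\le\Delta),
\end{equation}
taken in this order, have positive determinant.

\emph{The motion.} Put $u_j'=u_j-t_jT_j$ for $1\le j\le\Delta$ and $u_j'=u_j$
for $\Delta<j\le\varphi$, and extend by $W$. For $2\le j\le\Delta$, we require
$C_j$ to stay on the line through $u_{j-1}'$ and $u_j'$. This condition is
\[
 [\alpha_je_j+t_{j-1}T_{j-1},\ \beta_je_j-t_jT_j]=0.
\]
It holds if
\begin{equation}\label{eq:recurrence}
 \frac1{t_j}=\frac{a_j}{t_{j-1}}+a_j',\qquad
 a_j=\frac{\alpha_j[e_j,T_j]}{\beta_j[T_{j-1},e_j]}>0,\qquad
 a_j'=\frac{[T_{j-1},T_j]}{\beta_j[T_{j-1},e_j]}>0.
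\end{equation}
For small $t_1\ne0$, the recurrence defines small numbers $t_j$ with the same
sign as $t_1$. Moreover,
\begin{equation}\label{eq:composite}
 1/t_\Delta=a/t_1+a',
\end{equation}
with constants $a>0$ and $a'\ge a_\Delta'$.

\emph{The preserved contacts.} We check (S4) for $2\le j\le\varphi+1$, which is
a full period. If $2\le j\le\Delta$, then $j-\Delta+\varphi$ lies between
$\Delta+1$ and $\varphi$, because $2\Delta\le\varphi+1$. Hence
$Zu'_{j-\Delta}=C_j$, and this point is on its line by construction.

If $\Delta+2\le j\le\varphi+1$, the line through $u_{j-1}'$ and $u_j'$ is the
original one. Indeed, the only endpoint that moves is $u_{\varphi+1}$, and it
moves in the direction $e_{\varphi+1}$. Here $2\le j-\Delta\le\varphi$, so
$Zu'_{j-\Delta}$ either stays fixed or moves in the direction
$ZT_{j-\Delta}=e_j$. It remains on the line.

\emph{The last contact.} Only $j=\Delta+1$ is left, and $u_{\Delta+1}$ is
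fixed. Write $T'=T_{\Delta-1}$, $e=e_\Delta$, $T=T_\Delta$, and
$f=e_{\Delta+1}$. The point $Zu_1'$ lies strictly to the left of its line when
\[
 G=[u_{\Delta+1}-u_\Delta',\ Zu_1'-u_{\Delta+1}]
\]
is positive. By \eqref{eq:chord},
\[
 G=\bigl[f+t_\Delta T,\ -\beta_{\Delta+1}f
       -t_1(\beta_\Delta e+\alpha_{\Delta+1}f)\bigr].
\]
Expanding and using \eqref{eq:composite}, we obtain
$G/(t_1t_\Delta)=G_1/t_1+G_0$, where
\begin{align*}
 G_1&=a\beta_\Delta[e,f]-\beta_{\Delta+1}[T,f],\\
 G_0&=a'\beta_\Delta[e,f]+\beta_\Delta[e,T]-\alpha_{\Delta+1}[T,f].
\end{align*}
Any four planar vectors satisfy $[T',T][e,f]=[T',e][T,f]+[T',f][e,T]$. All
these determinants are positive by \eqref{eq:four}, so
\[
 a'\beta_\Delta[e,f]\ge\frac{[T',T][e,f]}{[T',e]}>[T,f].
\]
Since $\alpha_{\Delta+1}<1$, it follows that $G_0>0$. Choose the sign of the
small number $t_1$ so that $G_1t_1\ge0$. As $t_1t_\Delta>0$, we get $G>0$,
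which contradicts (S4).
\end{proof}

\section{The product and its total argument}
\begin{theorem}[Product reduction]\label{thm:product}
Let $\theta/\eta\notin F_n$, let $\rho$ be the largest modulus in
$\Theta_{n,d}$ at argument $\theta$, and let $q,s,m,A,B$ be the data of
Theorem~\ref{thm:general}. Then $0<A<\pi$, and there are
$\beta_1,\ldots,\beta_m\in[0,1)$ satisfying \eqref{eq:product}.
\end{theorem}
\begin{proof}
Use the spiral of Lemma~\ref{lem:spiral}. We first prove that
\begin{equation}\label{eq:long}
 N+k>n.
\end{equation}
The contact $c_1$ lies strictly between $u_0$ and $u_1$, so $Zc_1$ lies
strictly between $Zu_0$ and $Zu_1$. By (S3), the point $Zu_0$ lies strictly
inside the side $E_\Delta$ of $P$. The point $Zu_1$ belongs to $P$, and by (S2)
and (S3) it is not on the line of $E_\Delta$. Therefore $Zc_1\in\inter P$, and
so $\zeta^kc_1\in\inter P$. As $c_1$ is a vertex image,
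Theorem~\ref{thm:saturation} gives \eqref{eq:long}.

By Theorem~\ref{thm:noskip}, there are two cases. In each we define integers
$p,q,r,s$, and afterwards identify them with the Farey data.

\emph{Case $\Delta=1$.} Put
\[
 (q,p)=(k,l),\qquad (s,r)=(\varphi q+h,\ \varphi p+b),\qquad\varepsilon=1.
\]
Lemma~\ref{lem:returns} gives $s=N$ and $qr-ps=1$.

\emph{Case $\Delta=\varphi\ge2$.} Reverse the spiral by \eqref{eq:reverse}, so
that its step becomes one. Put
\[
 (q,p)=(k+h,\ l+b),\qquad (s,r)=(\varphi q-h,\ \varphi p-b),\qquad
 \varepsilon=-1.
\]
Lemma~\ref{lem:returns} gives $\varphi q=N$ and $qr-ps=-1$. Also $s>q$, because
$h<q$ and $\varphi\ge2$.

In both cases,
\[
 q\le s\le N,\qquad \varphi q\le N,\qquad q+s=N+k>n,
\]
and we now have a spiral of step one with
\[
 |Z|=\rho^q,\qquad |W|=\rho^{\varphi q-s},\qquad
 \gamma=\varepsilon(q\theta-p\eta),\qquad
 \omega=\varphi\gamma+\varepsilon(r\eta-s\theta).
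\]
Condition (S3) gives $0<\gamma<\Psi_j-\Psi_{j-1}<\pi$ for every $j$. Summing
over a period gives $\omega>\varphi\gamma$. Thus $\varepsilon(q\theta-p\eta)$
and $\varepsilon(r\eta-s\theta)$ are both positive, and $\theta/\eta$ lies
strictly between $p/q$ and $r/s$. By \eqref{eq:farey}, these fractions are its
neighbours in $F_n$. Equality $q=s$ would force $q=s=1$ and $n<2$, so $q<s$.
Consequently
\[
 \gamma=A,\qquad \omega=\varphi A+mB,\qquad \varphi\le m.
\]

For $1\le j\le\varphi$, condition (S3) reads
\[
 \frac{u_j}{u_{j-1}}=\frac{Z-\beta_j}{1-\beta_j}=g_j,\qquad
 \Arg g_j=\Psi_j-\Psi_{j-1}.
\]
These factors have product $W$, and their arguments add up to $\omega$. For
$\varphi<j\le m$, set $\beta_j=0$, so that $g_j=Z$. The product of all $m$
moduli is then $\rho^{mq-s}$, and the sum of all $m$ arguments is
$\omega+(m-\varphi)A=m(A+B)$.
\end{proof}

\section{The extremal modulus and its realization}
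Let $\theta/\eta\notin F_n$. From \eqref{eq:farey} we obtain
\begin{equation}\label{eq:budget}
 sA+mqB=\eta.
\end{equation}
Here $s\ge2$. Also $mq\ge2$, since $2mq\ge(m+1)q>n$. Hence $A,B>0$ and
$A+B\le\pi/2$. As $\rho$ runs from $0$ to $1$, the left-hand side of
\eqref{eq:radial} increases strictly from $0$ to $\sin A+\sin B>\sin(A+B)$. The
equation therefore has a unique solution in $(0,1)$, which we call
$K(\theta)$.

\begin{proposition}\label{prop:upper}
The largest modulus $\rho$ in $\Theta_{n,d}$ at argument $\theta$ is at most
$K(\theta)$.
\end{proposition}
\begin{proof}
Put $Z=\rho^qe^{iA}$. The factors in Theorem~\ref{thm:product} lie on the ray
\[
 \{1+t(Z-1):t\ge1\}.
\]
This ray is in the upper half-plane, on a line that misses zero. Its points are
parametrized by their argument $u$, which ranges over an interval. For suitable
constants $c>0$ and $u_0$, the point with argument $u$ has modulus
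$c/\cos(u-u_0)$. The logarithm of this modulus has second derivative
$\sec^2(u-u_0)>0$.

By \eqref{eq:product}, the mean argument of the factors is $A+B$. Let $g$ be
the point of the ray with this argument. Jensen's inequality gives
\[
 |g|\le\Bigl(\prod_{j=1}^m|g_j|\Bigr)^{1/m}=\rho^{q-s/m}.
\]
The triangle with vertices $0,1,g$ is the union of those with vertices $0,1,Z$
and $0,Z,g$. Comparing areas and dividing by $|g|/2$ gives
\[
 \sin(A+B)=\frac{\rho^q}{|g|}\sin A+\rho^q\sin B
 \ge\rho^{s/m}\sin A+\rho^q\sin B.
\]
Thus $\rho\le K(\theta)$.
\end{proof}

\subsection{Polygons attaining the bound}
The next construction inserts roots of unity into the pattern of Johnson and
Paparella \cite{JP}.

\begin{proposition}\label{prop:lower}
The point $\lambda=K(\theta)e^{i\theta}$ belongs to $\Theta_{n,d}$. For some
$\beta\in(0,1)$, it satisfies
\begin{equation}\label{eq:ito}
 \lambda^s(\lambda^q-w^p\beta)^m=w^r(1-\beta)^m\lambda^{mq}.
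\end{equation}
\end{proposition}
\begin{proof}
Both assertions are preserved by conjugation, which changes the signs of
$\theta$, $p$, and $r$. We may therefore assume $p/q<\theta/\eta<r/s$. With
$\rho=K(\theta)$, put
\[
 \alpha=\frac{\rho^{s/m}\sin A}{\sin(A+B)},\qquad
 \beta=\frac{\rho^q\sin B}{\sin(A+B)},\qquad
 g=\rho^{q-s/m}e^{i(A+B)}.
\]
Then $\alpha,\beta>0$, and $\alpha+\beta=1$ by \eqref{eq:radial}. The identity
$\sin B+e^{i(A+B)}\sin A=e^{iA}\sin(A+B)$ and the definitions of $A$ and $B$
give
\begin{equation}\label{eq:g}
 \lambda^q=w^p(\beta+\alpha g),\qquad g^m=w^{r-mp}\lambda^{mq-s}.
\end{equation}
Eliminating $g$ proves \eqref{eq:ito}.

Let $P$ be generated by the points
\[
 \lambda^tg^j\quad(0\le t<q,\ 0\le j<m),\qquad
 \lambda^{-t}\quad(1\le t\le s-mq),
\]
where the second list may be empty. There are $\max\{mq,s\}\le n$ generators.
Since $s>n-q\ge(m-1)q$, we have $mq-s<q$, so $\lambda^{mq-s}$ is one of them.
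By \eqref{eq:g}, $g^m\in P$. Multiplication by $\lambda$ sends each generator
to another one, except for the points $\lambda^{q-1}g^j$. These are sent to
$w^p(\beta g^j+\alpha g^{j+1})\in P$. Thus $\lambda P\subseteq P$, and
\eqref{eq:criterion} applies.
\end{proof}

\begin{proof}[Completion of Theorems~\ref{thm:signed} and~\ref{thm:general}]
If $\theta/\eta\notin F_n$, Propositions~\ref{prop:upper} and~\ref{prop:lower}
show that the largest modulus at argument $\theta$ is $K(\theta)$. If
$\theta/\eta=p/q$ with $q\le n$, put $\lambda=e^{i\theta}$. Then
$\langle1,\lambda,\ldots,\lambda^{q-1}\rangle$ is invariant under
multiplication by $\lambda$, so the largest modulus is one. Star-shapedness
gives the stated region.

Uniqueness of the root makes $K$ continuous inside each Farey interval. As
$\theta/\eta\to p/q$, equation \eqref{eq:budget} gives $A\to0$ and
$B\to\eta/(mq)$, and \eqref{eq:radial} forces $K\to1$. As $\theta/\eta\to r/s$,
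we have $B\to0$ and $A\to\eta/s$, and again $K\to1$. So $K$ is continuous
everywhere. The case $d=2$ is Theorem~\ref{thm:signed}.
\end{proof}

\subsection{Orders two, three, and four}\label{sec:small}
The region $\Sigma_n$ is symmetric about both axes. For $0<\theta<\pi/n$, we
have $q=1$ and $s=m=n$, and \eqref{eq:radial} becomes
\begin{equation}\label{eq:first}
 K_n(\theta)=\frac{\cos(\pi/2n)}{\cos(\theta-\pi/2n)}.
\end{equation}
This is the segment from $1$ to $e^{i\pi/n}$. For $n=2$, we recover the square
with vertices $\pm1,\pm i$.

For $n=3$, the remaining arc in the first quadrant joins $e^{i\pi/3}$ to $i$
and satisfies $\lambda^3+\beta\lambda+1-\beta=0$. If $\lambda=x+iy$, the real
root of this cubic is $-2x$. Comparing coefficients gives
\[
 y^2(1+2x)=1+3x^2-2x^3.
\]
For example,
\[
 \begin{pmatrix}0&1&0\\0&0&1\\-5/12&-7/12&0\end{pmatrix}
 \quad\text{has the eigenvalue}\quad \frac14+i\sqrt{\frac{37}{48}},
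\]
which lies outside both the square and the regular hexagon.

For $n=4$, take $\theta=2\pi/5$. The neighbours of $2/5$ in $F_4$ are $1/2$ and
$1/3$. Thus $K_4(\theta)\approx0.940$ solves
\[
 \rho^{3/2}\sin(\pi/5)+\rho^2\sin(\pi/10)=\sin(3\pi/10).
\]
On the same ray, $\Theta_8$ reaches the unit circle, and the radius of
$-\Theta_8$ is that of $\Theta_8$ at argument $3\pi/5$. The neighbours of
$3/10$ in $F_8$ are $1/3$ and $2/7$. By Karpelevi\v{c}'s theorem, this radius
solves
\[
 \rho^{7/2}\sin(\pi/5)+\rho^3\sin(\pi/10)=\sin(3\pi/10).
\]
The coefficients are the same and the exponents are larger, so the root is
larger. Hence $\Sigma_4\ne\Theta_8\cap(-\Theta_8)$.

\section{Measuring contraction with polyhedral norms}
We first record the answer to the question of Polyak and Shcherbakov, together
with a form that does not depend on scaling. Write $|M|=(|m_{ij}|)$, and let
$\operatorname{spr}$ denote the spectral radius.

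\begin{corollary}
Let $n\ge2$. The eigenvalues of superstable matrices of order $n$ are exactly
the numbers $\rho e^{i\theta}$ with $0\le\rho<K_n(\theta)$. Every eigenvalue
$\rho e^{i\theta}$ of an arbitrary real matrix $M$ of order $n$ satisfies
\[
 \rho\le K_n(\theta)\operatorname{spr}(|M|),
\]
and the constant is best possible at every angle.
\end{corollary}
\begin{proof}
The first assertion follows from Theorem~\ref{thm:signed} by scaling. For the
inequality, apply Lemma~\ref{lem:rescale} to the positive and negative parts of
$M$, and let $\tau$ decrease to $\operatorname{spr}(|M|)$. Equality holds for a
matrix with $\|M\|_\infty\le1$ and eigenvalue $K_n(\theta)e^{i\theta}$.
\end{proof}

A real $n\times D$ matrix $F$ of rank $D$ defines the norm
$\|x\|_F=\|Fx\|_\infty$ on $\R^D$. We call it a \emph{norm with $n$ forms}. It
is a \emph{Lyapunov norm} for a matrix $T$ if the operator norm $\|T\|_F$ is
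less than one. The next theorem is the counterpart, for norms, of the result in
\cite[\S7]{VG} on polygons without symmetry.

\begin{theorem}[Optimal polygonal norm]\label{thm:norm}
Let $T$ be a real $2\times2$ matrix with nonreal eigenvalues
$\rho e^{\pm i\theta}$, and let $n\ge2$. The minimum of $\|T\|_F$ over all
norms with $n$ forms is attained and equals $\rho/K_n(\theta)$. The smallest
value of $K_n$ is $\cos(\pi/2n)$.
\end{theorem}
\begin{proof}
In suitable real coordinates, $T$ is multiplication by
$\lambda=\rho e^{i\theta}$. The unit balls of norms with $n$ forms are the
centrally symmetric polygons $P$ with at most $2n$ sides. The inequality
$\|T\|_F\le\tau$ means that $(\lambda/\tau)P\subseteq P$. By
\eqref{eq:criterion}, such a polygon exists exactly when
$\lambda/\tau\in\Sigma_n$, that is, when $\tau\ge\rho/K_n(\theta)$.

The region $\Sigma_n$ contains the regular $2n$-gon, so $K_n\ge\cos(\pi/2n)$.
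By \eqref{eq:first}, equality holds at $\theta=\pi/2n$.
\end{proof}

For $|\lambda|<1$, put $\nu(\lambda)=1$ if $\lambda$ is real. Otherwise let
$\nu(\lambda)$ be the least $n\ge2$ with $|\lambda|<K_n(\arg\lambda)$. By the
theorem, $\nu(\lambda)$ is exactly the least number of forms in a Lyapunov norm
for a planar system with nonreal eigenvalue $\lambda$. In dimension $D$, these
numbers determine the answer up to a factor of at most $D$.

\begin{corollary}
Let $T$ be a real square matrix with $\operatorname{spr}(T)<1$. The least
number $n(T)$ of forms in a Lyapunov norm for $T$ satisfies
\[
 \max_\lambda\nu(\lambda)\le n(T)\le\sum_\lambda\nu(\lambda),
\]
where $\lambda$ runs over the eigenvalues of $T$ with
$\operatorname{Im}\lambda\ge0$, counted with multiplicity.
\end{corollary}
\begin{proof}
Suppose $F$ has $n$ rows and $\|T\|_F<1$. The dual unit ball is the convex hull
of these rows and their negatives. Hence $FT=HF$ for some real $H$ with
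$\|H\|_\infty<1$. Since $F$ is injective, every eigenvalue $\lambda$ of $T$ is
an eigenvalue of $H$, and so $\nu(\lambda)\le n$.

For the upper bound, put $T$ in real block triangular form, with one diagonal
block for each listed eigenvalue. Give each block a Lyapunov norm with
$\nu(\lambda)$ forms. Rescaling the blocks makes the off-diagonal part
arbitrarily small. The maximum of the block norms is then a Lyapunov norm for
$T$.
\end{proof}

\section{Stochastic matrices with abelian symmetry}
Let $G$ be an abelian group of permutations of a finite set $\Omega$. A
stochastic matrix $R$ indexed by $\Omega$ is \emph{$G$-invariant} if
$R_{gx,gy}=R_{xy}$ for all $g\in G$ and $x,y\in\Omega$. For a character $\chi$
of $G$, let $d(\chi)$ be its order. Let $n(\chi)$ be the number of orbits on
whose stabilizer $\chi$ is trivial. Put $\Theta_{n,1}=\Theta_n$ and
$\Theta_{0,d}=\varnothing$. For $d\ge2$, the set $\Theta_{1,d}$ is the convex
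hull of the $d$th roots of unity.

\begin{theorem}\label{thm:abelian}
The set of eigenvalues of $G$-invariant stochastic matrices is
\[
 \bigcup_\chi\Theta_{n(\chi),d(\chi)}.
\]
In particular, the eigenvalue region of centrosymmetric stochastic matrices is
$\Sigma_n$ in order $2n$, and $\Sigma_n\cup\Theta_{n+1}$ in order $2n+1$.
\end{theorem}
\begin{proof}
For a character $\chi$, write $n=n(\chi)$ and $d=d(\chi)$. Let
$x_1,\ldots,x_n$ represent the orbits counted by $n(\chi)$.

Suppose $\lambda$ is an eigenvalue of a $G$-invariant stochastic matrix $R$.
The abelian group $G$ acts on the eigenspace, so there are a character $\chi$
and an eigenvector $f$ with $f(gx)=\chi(g)f(x)$. This vector vanishes outside
the orbits of $x_1,\ldots,x_n$. If $d\ge2$, all its values lie in
$P=\langle f(x_1),\ldots,f(x_n)\rangle$. The eigenvalue equation gives
$\lambda P\subseteq P$, so $\lambda\in\Theta_{n,d}$. If $d=1$, then $f$ is
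constant on orbits. Summing the entries of each row $x_i$ over each orbit gives
a stochastic matrix of order $n$ with eigenvalue $\lambda$.

Conversely, let $\lambda\in\Theta_{n,d}$ and $My=\lambda y$, where $y\ne0$ and
$M=\sum_lw^lM_l$. We may take $\sum_lM_l$ to be stochastic. For $d=1$ this is
the definition. For $d\ge2$, adding the same nonnegative diagonal matrix to
every $M_l$ does not change $M$.

Define $R$ as follows. From $gx_i$, choose $(j,l)$ with probability
$(M_l)_{ij}$, choose $g'$ uniformly in $\chi^{-1}(w^l)$, and move to $g'gx_j$.
The rule is well defined because the stabilizer of $x_i$ lies in $\ker\chi$.
Points in the other orbits stay fixed. Then $R$ is stochastic and
$G$-invariant. The vector given by $f(gx_i)=\chi(g)y_i$, and by zero on the
other orbits, satisfies $Rf=\lambda f$.

A centrosymmetric matrix is one that is invariant under reversal of the
indices. In order $2n$, the reversal has $n$ orbits of length two, and in order
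$2n+1$ it also has a fixed point. The last assertion follows, because
$\Theta_n\subseteq\Sigma_n$.
\end{proof}

\end{document}
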